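# A short proof of the grid theorem for directed immersions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briański, Hatzel, Okrasa and Pilipczuk proved that every digraph either contains a large cylindrical wall as an immersion or has bounded directed tree-cutwidth, and that one of the two outcomes can be found in fixed-parameter time. We give a short proof of this theorem and its converse. Apart from the Directed Grid Theorem, which the original proof also uses, we need only Menger's theorem and submodularity of cuts. Our bound on the width is elementary, which answers a question of those authors.

## 1. Introduction

Write $W_k$ for the cylindrical wall of order $k$, dtcw for directed tree-cutwidth, and dtw for directed treewidth. Definitions are in Section 2. The main result of Briański, Hatzel, Okrasa and Pilipczuk [1] is the following directed analogue of a theorem of Wollan [13].

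**Theorem A ([1]).** There are functions $f$ and $h$ such that the following hold for every digraph $D$ and every $k\ge1$.

1. Either $D$ contains $W_k$ as an immersion, or $\operatorname{dtcw}(D)\le f(k)$. A fixed-parameter algorithm with parameter $k$ finds such an immersion or a directed tree-cut decomposition of width at most $f(k)$.
2. If $D$ contains $W_{h(k)}$ as an immersion, then $\operatorname{dtcw}(D)\ge k$.

**The previous proof.** To our knowledge, the proof in [1] is the only earlier one. It first decomposes $D$ into highly connected bags by the Potato Theorem, which is proved by uncrossing with important cuts. It then decomposes the torso of each bag and glues the results together. Besides the Directed Grid Theorem [12, 4], it uses:

- a strengthening of the Onion Harvesting Lemma of Bożyk, Defrain, Okrasa and Pilipczuk [3], and their theorem on highly connected sets;
- the Erdős–Pósa theorem for tripods [2], which relies on matroid intersection;
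- repeated Ramsey arguments, and the equivalence of directed treewidth with directed branchwidth;
- a fixed-parameter algorithm for Directed Subset Feedback Vertex Set.

The resulting $f$ is non-elementary, and the concluding section of [1] asks whether an elementary bound holds. For the converse, [1] takes $h(k)=k^2+1$.

**What is new.** We prove Theorem A without the Potato Theorem, torsos, or any of the tools listed above. The core is the following statement, which we prove from first principles.

**Theorem B.** Let $t,w\ge1$. Given a digraph $D$ with a directed tree-decomposition of width less than $w$, one can find in polynomial time either an onion star of order $t$ in $D$, or a directed tree-cut decomposition of $D$ of width at most $130000\,t^2w$.

Theorem A(1) follows from Theorem B and one application of the Directed Grid Theorem. If directed treewidth at least $g(k)$ forces a subdivision of $W_k$, then digraphs with no immersion of $W_k$ have directed tree-cutwidth
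$$O\big(k^4g(k)\big).$$
Hatzel, Kreutzer, Milani and Muzi [10] showed that $g$ can be taken elementary, so this answers the question of [1]. A polynomial $g$, as announced in the recent preprint [5], would make the bound polynomial; we do not rely on that preprint. We also prove Theorem A(2) with $h(k)=6k$.

**Outline and credit.** Fix a vertex $v$ and greedily grow two flows, one out of $v$ and one into $v$. If both become large, we trim them and read off an onion star. If the growth stops, we obtain a star-shaped partition of $D$ around $v$. Doing this for the vertices of a balanced separator gives a balanced partition, on which we recurse.

Onion stars, and the idea of finding them in two crossing families of paths, come from [3]. Our trimming step is the deferred-acceptance procedure of Gale and Shapley [8], in the fixed-point form studied by Fleiner [7]. A similar trimming underlies proofs of Pym's linkage theorem [6, 7]. The recursion is modelled on the one of Johnson, Robertson, Seymour and Thomas for directed treewidth [11, (3.3)]. The proof of the converse follows the plan of [1], with a smaller family of onions.

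## 2. Definitions

Digraphs are finite and loopless, and may have parallel edges. Paths, trails and cycles are directed. A path repeats no vertex and a trail repeats no edge. We write $P[a,b]$ for the subpath of $P$ from $a$ to $b$. An *immersion* of $H$ in $D$ maps the vertices of $H$ injectively to vertices of $D$, and the edges of $H$ to pairwise edge-disjoint trails with the corresponding ends.

Let $\rho_D(X)$ be the number of edges of $D$ entering the vertex set $X$. This function is submodular:
$$\rho_D(X\cap X')+\rho_D(X\cup X')\le\rho_D(X)+\rho_D(X').$$

**Walls.** The *cylindrical grid* of order $k$ consists of disjoint cycles $C_1,\dots,C_k$ of length $2k$ and disjoint paths $A_1,B_1,\dots,A_k,B_k$ with $k$ vertices each. Every cycle meets the paths in this cyclic order. Each $A_i$ meets the cycles in the order $C_1,\dots,C_k$, and each $B_i$ meets them in the reverse order. The wall $W_k$ arises by replacing every vertex of $C_2,\dots,C_{k-1}$ with an edge, whose tail inherits the incoming edges and whose head inherits the outgoing edges.

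**Onions.** An *onion* in $D$ consists of two distinct vertices, its *root* and its *tip*, and three pairwise edge-disjoint trails: two from the root to the tip and one back. An *onion star of order $t$* with centre $v$ consists of $2t$ pairwise edge-disjoint onions, $t$ with root $v$ and $t$ with tip $v$, whose other ends are all distinct. These other ends are its *leaves*. Reversing all edges of $D$ exchanges roots with tips and preserves onion stars.

**Guards.** An edge set $F$ *guards* a vertex set $X$ if it meets every cycle that visits both $X$ and its complement. Equivalently, $X$ is a union of strong components of $D-F$.

An edge set $F$ *controls* a family $\mathcal X$ of disjoint vertex sets if at least one of the following holds:

- for every $X\in\mathcal X$, every onion in $D-F$ with its tip in $X$ has its root in $X$;
- for every $X\in\mathcal X$, every onion in $D-F$ with its root in $X$ has its tip in $X$.

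Onions are strongly connected, so an onion that avoids a guard of $X$ lies entirely inside or entirely outside $X$. In particular, a set that guards every member of $\mathcal X$ controls $\mathcal X$.

**Decompositions.** A *tree-partition* $(T,\beta)$ of $D$ is a tree $T$ together with a partition of $V(D)$ into possibly empty *bags* $\beta(x)$, $x\in V(T)$. Each component of $T-x$ gives a *branch at $x$*, namely the union of its bags. The two *sides* of an edge $e$ of $T$ are defined in the same way from $T-e$. The next two definitions are those used in [1].

A *directed tree-cut decomposition* is a tree-partition together with:

- for each $e\in E(T)$, an *edge-guard* $\gamma(e)\subseteq E(D)$ that guards the sides of $e$;
- for each $x\in V(T)$, an *onion-guard* $\theta(x)\subseteq E(D)$ that controls the branches at $x$.

In the language of [1], the second condition says that $\theta(x)$ hits all out-onions or all in-onions of $x$. The *width* is the largest size of a bag, edge-guard or onion-guard. The least possible width is $\operatorname{dtcw}(D)$.

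A *directed tree-decomposition* is a tree-partition together with, for each $e\in E(T)$, a set of *vertices* meeting every cycle that visits both sides of $e$. Let $\Gamma(x)$ be the union of $\beta(x)$ and these sets for the edges at $x$. The *width* is $\max_x|\Gamma(x)|-1$, and the least possible width is $\operatorname{dtw}(D)$.

Finally, if finitely many items are placed at the nodes of a tree $T$, then some node $x$ has at most half of them in each component of $T-x$. We call such a node a *centroid*.

Throughout Sections 3–6 we fix $t\ge1$ and put
$$n=3600t^2.$$

## 3. Extending a flow

The first lemma says that, after deleting a few edges, any one or two remaining paths from $v$ to $u$ certify that a given flow can be extended to $u$.

**Lemma 1.** Let $\mathcal P$ be a family of $m$ edge-disjoint paths from $v$ to vertices other than $v$. There is a set $Y$ of at most $2m$ edges with the following property. Suppose that $u\ne v$, $c\in\{1,2\}$, and $D-Y$ has $c$ edge-disjoint paths from $v$ to $u$. Then $D$ has $m+c$ edge-disjoint paths from $v$ whose ends, with multiplicity, are the ends of the paths in $\mathcal P$ together with $c$ copies of $u$.

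*Proof.* For $X\subseteq V(D)\setminus\{v\}$ put
$$\sigma(X)=\rho_D(X)-|\{P\in\mathcal P: P\text{ ends in }X\}|.$$
This function is nonnegative and submodular. Add a new sink, with one edge to it for each prescribed end, and apply Menger's theorem. It shows that the required paths exist unless some set $X\ni u$ has $\sigma(X)<c$.

The sets with $\sigma=0$ include $\emptyset$ and are closed under union. Let $N$ be the largest one, and let $\mathcal M$ be the family of maximal sets with $\sigma\le1$. Every $X\in\mathcal M$ contains $N$, since $\sigma(X\cup N)\le1$. Distinct $X,X'\in\mathcal M$ have $\sigma(X\cup X')\ge2$, so $\sigma(X\cap X')=0$ and $X\cap X'=N$. Thus each vertex outside $N$ lies in at most one member of $\mathcal M$.

From each $P\in\mathcal P$ we choose at most two edges, so that every set in $\mathcal M\cup\{N\}$ containing the end of $P$ is entered by one of them.

- If $P$ ends outside $N$, there is at most one such set, and one edge suffices.
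- If $P$ ends in $N$, choose an edge of $P$ entering $N$. It enters every member of $\mathcal M$ except the one, if any, containing its tail. A second edge handles that member.

Let $Y$ be the set of chosen edges. The paths are edge-disjoint, so $\rho_{D-Y}(X)\le\sigma(X)$ for all $X\in\mathcal M\cup\{N\}$. If $u$ lies in a set with $\sigma<c$, then it lies in such a set belonging to $\mathcal M\cup\{N\}$. In that case $D-Y$ does not have $c$ edge-disjoint paths from $v$ to $u$. ∎

## 4. Two large flows give an onion star

A *system at $v$* consists of a set $U\subseteq V(D)\setminus\{v\}$ of *terminals*, a family $\mathcal P$ of edge-disjoint paths from $v$ to $U$, and a family $\mathcal Q$ of edge-disjoint paths from $U$ to $v$. Each terminal must have one of two types:

- *positive*: it is the end of two paths of $\mathcal P$ and the start of one path of $\mathcal Q$;
- *negative*: it is the end of one path of $\mathcal P$ and the start of two paths of $\mathcal Q$.

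Paths of $\mathcal P$ may share edges with paths of $\mathcal Q$ in any way.

**Lemma 2.** If $D$ has a system at $v$ with $n$ terminals of each type, then $D$ contains an onion star of order $t$.

*Proof.* Note that $|\mathcal P|=|\mathcal Q|=3n$. Put $d=48t$.

**Trimming.** We choose a prefix of each $P\in\mathcal P$ and a suffix of each $Q\in\mathcal Q$. Start with each suffix equal to the whole path, and alternate two operations.

- For each $P\in\mathcal P$, choose its longest prefix that shares edges with at most $d$ of the current suffixes.
- For each $Q\in\mathcal Q$, choose its longest suffix that shares edges with at most $d$ of the current prefixes.

Both operations reverse inclusion. Hence the suffixes only shrink, the prefixes only grow, and the process stabilises. From now on, "prefix" and "suffix" refer to these final *trimmed paths*.

Let $G$ be the bipartite graph joining a prefix and a suffix when they share an edge. Lengthening a trimmed path by one edge gives it at most one new neighbour. Therefore:

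$$\text{$G$ has maximum degree at most $d$, and every path that was shortened has degree exactly $d$.}\tag{$*$}$$

**Choosing the onions.** We build the star with centre $v$ one onion at a time. Each onion will use edges from at most four trimmed paths.

Suppose fewer than $2t$ onions have been chosen. Let $Z$ consist of $v$ and the leaves so far, so $|Z|\le2t$. We find a further onion, edge-disjoint from the earlier ones, with root $v$ and tip outside $Z$. This suffices: reversing all edges exchanges $\mathcal P$ with $\mathcal Q$ and the two types, and preserves $(*)$, so the same argument gives an onion with tip $v$ and root outside $Z$.

Discard the trimmed paths used so far and their neighbours in $G$. Then, while some vertex of $Z$ lies on between $1$ and $2d+1$ remaining suffixes, discard those suffixes. Each vertex of $Z$ causes this at most once. So the number of discarded paths is at most
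$$8t(d+1)+2t(2d+1)\le b:=12t(d+1).$$
Call the remaining trimmed paths *free*. They are edge-disjoint from the earlier onions. (The discarding is done afresh for each new onion.)

*Claim. There are a free suffix $Q$ and a component $I$ of $Q-Z$ such that two distinct free prefixes each contain a vertex of $I$.*

Here the components of $Q-Z$ are the maximal subpaths of $Q$ that avoid $Z$. Suppose the claim fails, and consider a free suffix $Q$. It ends in $Z$, so $Q-Z$ has at most $2t$ components, each met by at most one free prefix. Also, at most $2t$ edges of $Q$ have their tail in $Z$, and each lies on at most one prefix. So $Q$ has at most $4t$ free neighbours. It follows that
$$|E(G)|\le 3n\cdot4t+bd.$$
By $(*)$, at most $2|E(G)|/d\le n/2+2b$ paths were shortened. Hence the number of terminals that lie in $Z$, or have one of their three paths shortened or discarded, is at most
$$2t+n/2+3b<n,$$
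because $4t+6b=3456t^2+76t<n$.

So some positive terminal $u\notin Z$ has all three of its paths free and unshortened. Let $Q$ be its suffix. Both of its prefixes meet the component of $Q-Z$ containing $u$. This contradiction proves the claim.

Take $Q$, $I$ and two prefixes $P_1,P_2$ as in the claim. Let $x_i$ be the first vertex of $P_i$ in $I$, numbered so that $x_1$ does not come after $x_2$ on $Q$. Let $z\in Z$ be the vertex following $I$ on $Q$. Since $Q$ is free, $z$ lies on at least $2d+2$ free suffixes. One of them, say $R$, differs from $Q$ and is adjacent in $G$ to neither $P_1$ nor $P_2$. Consider
$$P_1[v,x_1]\,Q[x_1,x_2],\qquad P_2[v,x_2],\qquad Q[x_2,z]\,R[z,v].$$
Every edge of $Q[x_1,z]$ has its tail in $I$, whereas no edge of $P_i[v,x_i]$ does. Moreover, $P_1$ and $P_2$ are edge-disjoint, and $R$ is edge-disjoint from $P_1$, $P_2$ and $Q$. So these are three pairwise edge-disjoint trails. They form an onion with root $v$ and tip $x_2\notin Z$, contained in four free paths. ∎

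## 5. Star partitions

A *star partition of order $s$* is a partition of $V(D)$ into a *centre* $Z$ and *parts* $X_i$, any of which may be empty, together with edge sets $Y$ and $Y_i$, such that:

- $Z$, $Y$ and every $Y_i$ have size at most $s$;
- $Y_i$ guards $X_i$ for every $i$;
- $Y$ controls the family of parts.

**Lemma 3.** If $D$ has no onion star of order $t$, then every vertex $v$ lies in the centre of a star partition of order $12n$.

*Proof.* Start with the empty system at $v$, and try to add terminals one at a time, alternately positive and negative. By Lemma 2 we never reach $2n$ terminals. We show that each attempt either succeeds or gives the required partition. By reversing all edges if necessary, we may assume that the next terminal is to be positive.

Let $(U,\mathcal P,\mathcal Q)$ be the current system. Apply Lemma 1 to $\mathcal P$, and to $\mathcal Q$ in the reversed digraph. Let $Y$ be the union of the two resulting sets. The system has $3|U|$ paths, so $|Y|\le6|U|<12n$. Let $K$ be the strong component of $D-Y$ containing $v$.

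Suppose $K$ has two edge-disjoint paths from $v$ to some $u\notin U\cup\{v\}$. It also has a path from $u$ to $v$. By Lemma 1, with $c=2$ for $\mathcal P$ and $c=1$ for $\mathcal Q$, we can add $u$ as a positive terminal.

Otherwise, by Menger's theorem, every vertex of $K$ outside $U\cup\{v\}$ lies in a set $X\subseteq V(K)\setminus\{v\}$ with $\rho_K(X)=1$. Let $X_1,\dots,X_m$ be the maximal subsets of $V(K)\setminus\{v\}$ with $\rho_K=1$. They are pairwise disjoint. Indeed, every nonempty subset of $V(K)\setminus\{v\}$ has $\rho_K\ge1$, so the union of two intersecting ones would again have $\rho_K=1$, by submodularity.

Let $e_i$ be the unique edge of $K$ entering $X_i$, and put
$$Z=V(K)\setminus\bigcup_{i\ge1}X_i,\qquad X_0=V(D)\setminus V(K),\qquad Y_0=Y,\qquad Y_i=Y\cup\{e_i\}\quad(i\ge1).$$
Then $v\in Z\subseteq U\cup\{v\}$, so all the size bounds hold.

Every cycle or onion in $D-Y$ lies in $K$ or lies inside $X_0$. For $i\ge1$, a cycle in $K$ that visits both $X_i$ and its complement uses $e_i$. So $Y_i$ guards $X_i$ for every $i\ge0$. An onion in $K$ with its tip in $X_i$ and its root outside $X_i$ would need two edges of $K$ entering $X_i$. So $Y$ controls the parts. ∎

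For the rest of this section and the next, suppose that $D$ has a directed tree-decomposition of width less than $w$, and put
$$p=12nw.$$

**Lemma 4.** Suppose $D$ has no onion star of order $t$, and let $F\subseteq E(D)$. There is a star partition of order $p$ such that, for every $i$, each strong component of $D-Y_i$ inside $X_i$ contains at most $|F|/2$ edges of $F$.

*Proof.* Call a subgraph *heavy* if it contains more than $|F|/2$ edges of $F$. Any two heavy subgraphs share an edge.

Place each edge of $F$ at the node of the directed tree-decomposition whose bag contains its tail. Let $x$ be a centroid and put $S=\Gamma(x)$, so $|S|\le w$. Each strong component of $D-S$ lies in one branch at $x$, and so is not heavy. Thus $S$ meets every heavy strongly connected subgraph of $D$.

For each $v\in S$, take the star partition given by Lemma 3. If one of them has the required property, we are done. Otherwise each $v\in S$ gives a set $F_v$ of at most $12n$ edges, one of its sets $Y_i$, such that $D-F_v$ has a heavy strong component $H_v$ inside a part. Since $v$ is in the centre, $H_v$ does not contain $v$.

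Put $Y_1=\bigcup_{v\in S}F_v$, so $|Y_1|\le p$. A heavy strong component of $D-Y_1$ would meet every $H_v$, and hence be contained in every $H_v$. It would then avoid $S$, which is impossible. So the partition with empty centre, the single part $X_1=V(D)$, this set $Y_1$, and $Y=\emptyset$ has the required property. ∎

## 6. Proof of Theorem B

We first assume that $D$ has no onion star of order $t$, and construct a directed tree-cut decomposition of width at most
$$3p+2=129600\,t^2w+2\le130000\,t^2w.$$

Call a subgraph $C$ a *piece* if it is a strong component of $D-F$ for some set $F$ of at most $2p+1$ edges. We call $F$ a *witness* for $C$.

We build a rooted tree from the top down. Each node $x$ is assigned a set $V_x$, which will be the union of the bags of $x$ and its descendants. The branches at $x$ are then the sets assigned to its children and, unless $x$ is the root, the set $V(D)\setminus V_x$.

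The root is assigned $V(D)$. It has an empty bag, an empty onion-guard, and one child for each strong component of $D$. These components are pieces with witness $\emptyset$.

Now let $x$ be an unprocessed node with $V_x=V(C)$, where $C$ is a piece with witness $F$. Use $F$ as the edge-guard of the edge from $x$ to its parent. If $C$ is a single vertex, make $x$ a leaf with bag $V(C)$ and onion-guard $F$.

Otherwise, choose an edge $e$ of $C$ and apply Lemma 4 to $F'=F\cup\{e\}$. Use the resulting star partition to add two levels to the tree.

1. Give $x$ the bag $Z\cap V(C)$ and the onion-guard $F\cup Y$. For each nonempty set $X_i\cap V(C)$, create a child $y_i$ of $x$ and assign it this set.

   An onion avoiding $F$ lies entirely inside or entirely outside $V(C)$. Since $Y$ controls the parts $X_i$, it follows that $F\cup Y$ controls the branches at $x$.

2. Give $y_i$ an empty bag. The set $F'\cup Y_i$ guards $V_{y_i}=X_i\cap V(C)$. For each strong component $C'$ of $D-(F'\cup Y_i)$ inside $V_{y_i}$, create an unprocessed child of $y_i$ and assign it $V(C')$.

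   Then $F'\cup Y_i$ guards every branch at $y_i$. Use it both as the onion-guard of $y_i$ and as the edge-guard of $xy_i$.

We check that each such $C'$ is a piece. Let $H$ be the strong component of $D-Y_i$ containing $C'$. It lies inside $X_i$, so by Lemma 4 the set
$$F''=Y_i\cup\big(F'\cap E(H)\big)$$
has at most $p+(2p+2)/2=2p+1$ edges. The strong component of $D-F''$ containing $C'$ is a subgraph of $H$, so it avoids all of $F'\cup Y_i$. It therefore equals $C'$, and $F''$ is a witness for $C'$.

Since $C'\subseteq C-e$, the construction terminates. The bags partition $V(D)$ and have size at most $p$. All guards have size at most $3p+2$, as required.

**Running time.** The algorithm follows the proofs. If a system ever reaches $2n$ terminals, it stops and returns the onion star from Lemma 2.

In Lemma 1, minimising $\sigma$ over the supersets of a given set is one minimum-cut computation. So $N$ and the members of $\mathcal M$ can be found by growing sets greedily, starting from $\emptyset$ and from each single vertex. The same applies to the sets $X_i$ in Lemma 3. The extended path families are found by maximum flow.

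In Lemma 2, each round of trimming except the last shortens a suffix, so there are at most $|E(D)|+1$ rounds. The objects in the claim are found by inspection.

Lemma 4 calls Lemma 3 once for each vertex of $S$. The final tree has depth at most $2|E(D)|+1$. The sets assigned at each level below the root are disjoint and nonempty, so the tree has polynomial size. The total running time is therefore polynomial. ∎

## 7. Proof of Theorem A

We use the Directed Grid Theorem of Kawarabayashi and Kreutzer, with the algorithm of Campos, Lopes, Maia and Sau, as does [1].

**Directed Grid Theorem ([12, 4]).** There are a function $g$ and a fixed-parameter algorithm with parameter $k$ that, given $D$ and $k$, returns either a subdivision of $W_k$ in $D$ or a directed tree-decomposition of $D$ of width less than $g(k)$.

The cited papers state this with a cylindrical grid as a butterfly minor. The form above is a standard consequence. The grid of order $2k$ contains a subdivision of $W_k$ [9, Remark 2.8], and such a subdivision survives the undoing of a butterfly contraction because each of its vertices has total degree at most three.

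### Part 1

Run this algorithm. A subdivision of $W_k$ is an immersion, so suppose that we receive a directed tree-decomposition. Apply Theorem B with $t=2k^2$ and $w=g(k)$. We obtain either a directed tree-cut decomposition of width at most
$$f(k)=520000\,k^4g(k),$$
or an onion star of order $2k^2$, with centre $v$ say.

As observed in [3], the star gives an immersion of $W_k$. The wall has at most $2k^2$ vertices of in-degree two, and each has out-degree one. Map them to distinct leaves that are tips. There are at most $2k^2$ other vertices, each with in-degree one and out-degree at most two. Map them to distinct leaves that are roots. Represent each edge $(a,b)$ by an unused trail of the star from the image of $a$ to $v$, followed by an unused trail from $v$ to the image of $b$. ∎

### Part 2

Suppose $D$ contains an immersion of $W_m$, where $m\ge2$, and has a directed tree-cut decomposition $(T,\beta,\gamma,\theta)$ of width $q$. We show that $m\le6q+1$. This gives the statement with $h(k)=6k$.

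In the wall, $A_i\cap C_i$ is a single vertex or edge. Let $a_i^+$ be its first vertex and $a_i^-$ its last. For $i<j$, the following internally disjoint paths form an onion with root $a_i^-$ and tip $a_j^+$:

- from $a_i^-$ along $A_i$ to $C_j$, then along $C_j$ to $a_j^+$;
- from $a_i^-$ along $C_i$ to $A_j$, then along $A_j$ to $a_j^+$;
- from $a_j^+$ along $C_j$ to $B_j$, then along $B_j$ to $C_i$, then along $C_i$ to $a_i^-$.

The immersion maps this onion to an onion $O_{ij}$ of $D$. We identify the vertices of the wall with their images.

Let $x$ be a centroid of $T$ for the $m-1$ vertices $a_2^+,\dots,a_m^+$. Call an index $i$ *clean* if $\beta(x)$ avoids $a_i^+$ and $a_i^-$, and $\theta(x)$ avoids the image of $A_i\cup B_i\cup C_i$. Each vertex of $\beta(x)$ spoils at most one index, and each edge of $\theta(x)$ spoils at most two. So at least $m-3q$ indices are clean.

We may assume that some index is clean, and let $i$ be the least. For every other clean $j$, the onion $O_{ij}$ avoids $\theta(x)$, and its root and tip lie outside $\beta(x)$. Since $\theta(x)$ controls the branches at $x$, the vertex $a_j^+$ lies in the same branch as $a_i^-$. By the choice of $x$,
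$$m-3q-1\le\frac{m-1}{2},$$
that is, $m\le6q+1$. ∎

## References

1. M. Briański, M. Hatzel, K. Okrasa, M. Pilipczuk. *Potatoes and Onions.* arXiv:2610.20391, 2026.
2. M. Briański, M. Hatzel, K. Okrasa, M. Pilipczuk. *Erdős–Pósa property of tripods in directed graphs.* arXiv:2408.16733, 2024.
3. Ł. Bożyk, O. Defrain, K. Okrasa, M. Pilipczuk. *On digraphs without onion star immersions.* arXiv:2211.15477, 2022.
4. V. Campos, R. Lopes, A. K. Maia, I. Sau. *Adapting the Directed Grid Theorem into an FPT algorithm.* SIAM J. Discrete Math. 36 (2022). arXiv:2007.07738.
5. V. Campos, A. Ibiapina, R. Lopes, R. Nogueira, I. Sau. *Toward a human-friendly proof of a polynomial bound for the Directed Grid Theorem.* arXiv:2611.34710, 2026.
6. R. Diestel, C. Thomassen. *A Cantor–Bernstein theorem for paths in graphs.* Amer. Math. Monthly 113 (2006).
7. T. Fleiner. *A fixed-point approach to stable matchings and some applications.* Math. Oper. Res. 28 (2003).
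8. D. Gale, L. S. Shapley. *College admissions and the stability of marriage.* Amer. Math. Monthly 69 (1962).
9. A. C. Giannopoulou, K. Kawarabayashi, S. Kreutzer, O. Kwon. *The canonical directed tree decomposition and its applications to the directed disjoint paths problem.* arXiv:2009.13184, 2020.
10. M. Hatzel, S. Kreutzer, M. Garlet Milani, I. Muzi. *Cycles of well-linked sets II: an elementary bound for the Directed Grid Theorem.* arXiv:2602.11716, 2026. Conference version in FOCS 2024.
11. T. Johnson, N. Robertson, P. D. Seymour, R. Thomas. *Directed tree-width.* J. Combin. Theory Ser. B 82 (2001).
12. K. Kawarabayashi, S. Kreutzer. *The Directed Grid Theorem.* STOC 2015. arXiv:1411.5681.
13. P. Wollan. *The structure of graphs not admitting a fixed immersion.* J. Combin. Theory Ser. B 110 (2015).
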